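# Separating observed from latent homophily in networks of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nodes that share an observed trait may link because of that trait, or because it is correlated with latent ones. The usual way to tell these explanations apart is to estimate every node's latent type, which is impossible when the average degree is bounded. We show that this step is unnecessary. In sparse logit and log-link models with latent structure of finite rank, the log-determinants of small tables of walk counts obey a two-way fixed effects regression whose slope is the covariate effect. This gives a closed-form, linear-time estimator that is asymptotically normal at the optimal rate at every positive average degree. The number of blocks is unknown, and no separation between them is required. The method extends to continuous covariates. For arbitrary bounded latent kernels the effect can still be estimated uniformly consistently, but at no polynomial rate. Finally, we determine exactly which link functions permit consistent estimation at bounded degree.

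## 1. Introduction

### 1.1 Motivation

A basic task in the analysis of network data is to measure how observed characteristics affect link formation. The task is hard because these characteristics are correlated with unobserved ones. An excess of friendships within a gender may reflect a preference for that gender, or shared interests that the researcher does not see.

When unobserved heterogeneity affects only a node's popularity, it can be differenced out using sets of four nodes (Graham, 2017; Jochmans, 2017). Latent communities are harder to remove. Mele, Hao, Cape and Priebe (2019) recover them by spectral embedding and then read the covariate effect from the estimated block matrix. They prove a central limit theorem, with a bias term, for a stochastic blockmodel (SBM) with discrete covariates, a known number of blocks, and average degree of larger order than $\sqrt n$. Ma, Su and Zhang (2022) allow degrees of order $\log n$. Chen, Fernández-Val and Weidner (2021), Kitamura and Laage (2024) and Zeleneev (2026) treat richer specifications. All of these methods estimate or match the latent types of individual nodes.

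In many social networks, however, the number of links per person does not grow with the population. A positive fraction of nodes is then isolated, and types cannot be estimated consistently. Below the Kesten–Stigum threshold, a symmetric two-block model cannot even be reliably distinguished from a model without blocks (Decelle et al., 2011; Mossel, Neeman and Sly, 2015). We ask whether one can nevertheless control for latent structure in such networks.

### 1.2 Overview of the contributions

Our key assumption is overlap: every latent type occurs with every covariate value. Let $d_n$ be the order of the average degree.

First, we construct a closed-form estimator of the effect $\beta$ of discrete nodal covariates (Theorem 1). It is asymptotically normal at rate $\sqrt{nd_n}$, has no asymptotic bias, and comes with consistent standard errors. It covers every latent kernel of finite rank, including degree-corrected and mixed-membership blockmodels. The degree may be any positive constant, even one at which there is no giant component, or it may grow. Thus $\beta$ has no detectability threshold. Theorem 4 extends the result to continuous covariates, a case left open by Mele et al.

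Second, we drop the finite-rank condition. An estimator based on star counts is then uniformly consistent at a logarithmic rate (Theorem 2). When $d_n=n^{o(1)}$, no estimator attains a polynomial rate uniformly (Theorem 3).

Third, in the sparse specification of Mele et al. with bounded degree, $\beta$ can be estimated consistently in all blockmodels with overlap if and only if the link function is affine or a shifted exponential (Theorem 5). This parallels the special role of the logit in short panels (Chamberlain, 2010).

The main estimator rests on two observations. The covariates seen along a walk behave like the output of a hidden Markov model, so tables of walk counts factor into products of matrices. Overlap makes these matrices invertible on the part of the latent space that walks can see. Taking determinants then turns latent communities into additive fixed effects.

The closest earlier work at bounded degree is Bickel, Chen and Levina (2011). They estimate an SBM without covariates at rate $\sqrt n$ from tree counts, given the number of blocks, a linear independence condition and a full-rank Jacobian. Related identification results are due to Allman, Matias and Rhodes (2011), Gunderson, Bravo-Hermsdorff and Orbanz (2023) and Jochmans (2024). We need no such conditions on the blocks, because we never identify them. Huang, Sun and Feng (2018) study the log link with dyad-level covariates drawn independently of the blocks. Here all covariates are nodal and may be confounded.

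The matrix factorization we use is familiar from Carlyle and Paz (1971) and Hsu, Kakade and Zhang (2012). Neighbors act as proxies for a confounder, in the spirit of Miao, Geng and Tchetgen Tchetgen (2018). Identification from covariate variation within latent types is also the basis of Zeleneev (2026).

## 2. Background and methodology

### 2.1 Blockmodels and latent kernels with covariates

Each node has a triple $x_i=(\theta_i,\xi_i,Z_i)$, drawn i.i.d. Here $\theta_i$ is a degree effect, $\xi_i$ is a latent type in an arbitrary space, and $Z_i$ is a Euclidean vector of covariates. We observe the $Z_i$ and the adjacency matrix $A$ of a simple graph. Given $\mathbf x=(x_1,\dots,x_n)$, links are independent with probabilities

$$
P_{ij}=\rho_n\Lambda(x_i,x_j)\{1+e_n(x_i,x_j)\},\qquad 
\Lambda(x,x')=\theta\theta'\,\kappa(\xi,\xi')\,e^{\beta^TW(z,z')}. \tag{1}
$$

The function $W$ is known, symmetric, Lipschitz and $\mathbb R^p$-valued. The symmetric kernel $\kappa$ and the scale $\rho_n$ are unknown. Put $d_n=n\rho_n$ and $\delta_n=\sup|e_n|$. Throughout, for some constant $C_0$,

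$$C_0^{-1}\le\theta\le C_0,\quad 0\le\kappa\le C_0,\quad \mathbb E\kappa(\xi_1,\xi_2)\ge C_0^{-1},\quad |\beta|,|W|\le C_0.$$

**ASSUMPTION 1 (Sparsity).** $d_n\ge C_0^{-1}$, $\rho_n\to0$ and $\delta_n\sqrt{nd_n}\to0$.

For the log link, $\delta_n=0$ and every $d_n=o(n)$ is allowed. For the logit link $P_{ij}/(1-P_{ij})=\rho_n\Lambda(x_i,x_j)$, we have $\delta_n=O(\rho_n)$, which allows $d_n=o(n^{1/3})$.

**ASSUMPTION 2 (Overlap).** The joint law of $(\xi,Z)$ has a density between $C_0^{-1}$ and $C_0$ with respect to the product of its marginals.

Some condition of this kind is necessary: if $\xi$ determined $Z$, then $\kappa$ could absorb the covariate term. The dependence of $\theta$ on $(\xi,Z)$ is unrestricted.

For an $m\times m$ array, let $\Pi$ denote the residual from regressing it on row and column effects, viewed as a vector in $\mathbb R^{m^2}$.

**ASSUMPTION 3 (Variation).** There are known distinct points $z_1,\dots,z_m$ with $\mathbb P(|Z-z_a|\le t)\ge t^{C_0}/C_0$ for $0<t\le1$. The $m^2\times p$ matrix $\mathbf W$, whose $k$th column is $\Pi[W_k(z_a,z_c)]_{a,c}$, has rank $p$.

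This rules out additive regressors, which $\theta$ would absorb. We call $Z$ *discrete* if it takes finitely many values, and then the $z_a$ are these values.

**ASSUMPTION 4 (Finite rank).** $\kappa(\xi,\xi')=X^TQX'$, where $X=X(\xi)\in\mathbb R^R$ is bounded, $Q$ is symmetric, and $Q$ and $\mathbb E[XX^T]$ are nonsingular. The dimension $R$ is unknown.

This is the generalized random dot product form. Every bounded kernel of finite rank has such a representation, by its eigendecomposition. A $K$-block SBM has $R\le K$.

### 2.2 Walk counts and a determinant identity

Fix disjoint cells $\mathcal C_1,\dots,\mathcal C_m$ of covariate values, with probabilities $\pi_a>0$, and write $I_a=\mathbf 1\{Z\in\mathcal C_a\}$. For discrete $Z$, take $\mathcal C_a=\{z_a\}$. A *word* is a nonempty sequence of cell labels, and $\bar u$ denotes the reverse of the word $u$.

For $w=w_0\cdots w_\ell$ and $b\in\mathbb R^p$, define

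$$
\widehat S(w;b)=\frac1{nd_n^\ell}\sum_{i_0,\dots,i_\ell}\ \prod_{t=0}^\ell I_{w_t}(Z_{i_t})\prod_{t=1}^\ell A_{i_{t-1}i_t}\,e^{-b^TW(Z_{i_{t-1}},Z_{i_t})}.
$$

The sum is over non-backtracking walks, meaning $i_{t+1}\ne i_{t-1}$. The population version, with independent $x_0,\dots,x_\ell$, is

$$
S(w;b)=\mathbb E\Big[\prod_{t=0}^\ell I_{w_t}(Z_t)\prod_{t=1}^\ell\Lambda(x_{t-1},x_t)\,e^{-b^TW(Z_{t-1},Z_t)}\Big].
$$

Under Assumption 4, put $\mu_a=\mathbb E[I_a\theta X]$ and $\Gamma_a=\mathbb E[I_a\theta^2XX^T]$. Define vectors indexed by words through $y_c=Q\mu_c$ and $y_{cu}=Q\Gamma_cy_u$. Integrating inward from the two ends of a walk gives

$$
S(\bar u\,a\,v;\beta)=y_u^T\Gamma_ay_v,\qquad S(\bar u\,a\,c\,v;\beta)=y_u^T\Gamma_aQ\Gamma_cy_v. \tag{2}
$$

Overlap gives $\Gamma_a\succeq C_0^{-3}\pi_a\mathbb E[XX^T]\succ0$. It also gives $\mu_1^TQ\mu_1>0$, so $y_1\neq0$.

Let $\mathcal V$ be the span of all the $y_u$, and let $r=\dim\mathcal V$, so that $1\le r\le R$. Choose words $u^1,\dots,u^r$ for which the columns of $Y=[y_{u^1},\dots,y_{u^r}]$ form a basis of $\mathcal V$. Define

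$$
H_{ac}(b)=\big[S(\bar u^j\,a\,c\,u^k;b)\big]_{j,k\le r},\qquad L(b)=\Pi\big[r^{-1}\log|\det H_{ac}(b)|\big]_{a,c}.
$$

Define $\widehat H_{ac}$ and $\widehat L$ in the same way from $\widehat S$.

**LEMMA 1. Determinant identity.** *Under Assumptions 2 and 4, every $H_{ac}(\beta)$ is nonsingular and $L(\beta)=0$. If $Z$ is discrete, then $L(0)=\mathbf W\beta$ and $\widehat L(b)=\widehat L(0)-\mathbf Wb$.*

*Proof.* The matrix $Q\Gamma_c$ is nonsingular and maps $\mathcal V$ into itself. Hence $Q\Gamma_cY=YM_c$ for a nonsingular $r\times r$ matrix $M_c$. By (2),

$$H_{ac}(\beta)=G_aM_c,\qquad G_a=Y^T\Gamma_aY\succ0. \tag{3}$$

So $\log|\det H_{ac}(\beta)|$ is a row effect plus a column effect.

Now let $Z$ be discrete. Changing the argument from $0$ to $b$ multiplies entry $(j,k)$ of $H_{ac}$ by three factors. One is $e^{-b^TW(z_a,z_c)}$, one depends only on $(a,j)$, and one depends only on $(c,k)$. The last two add row and column effects to the array of log-determinants. Thus $L(b)=L(0)-\mathbf Wb$, and the same argument applies to $\widehat L$. ∎

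The lemma does not require $r=R$. Latent directions that walks cannot see do no harm.

### 2.3 Overview of the method in a 2-block SBM with one binary covariate

Let $\xi=\pm1$ with equal probability, $\theta=1$, and $\kappa=1+\lambda\xi\xi'$. Let $Z=\pm1$ agree with $\xi$ with conditional probability $(1+\gamma)/2$, and let $W=\mathbf 1\{z=z'\}$. Take $0<\lambda,\gamma<1$. Half the log odds ratio of the table of edge counts converges to

$$\beta+\log\frac{1+\lambda\gamma^2}{1-\lambda\gamma^2},$$

so it overstates homophily.

Consider instead walks of three edges whose two inner nodes have covariates $a$ and $c$. Cross-classify them by the covariates of their two endpoints. This gives a $2\times2$ table $\widehat H_{ac}$. With $X=(1,\xi)^T$ and $Q=\operatorname{diag}(1,\lambda)$, equation (2) gives $\det H_{ac}(\beta)=\lambda^3\gamma^2(1-\gamma^2)^2/64$ for all $a,c$. Lemma 1 therefore leads to

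$$
\widehat\beta=\frac14\log\frac{|\det\widehat H_{++}\det\widehat H_{--}|}{(\det\widehat H_{+-})^2}.
$$

This is an odds ratio in which each count has been replaced by a determinant.

For general discrete covariates, put $s_n=(\log n)^{-1/2}$ and proceed as follows.

1. Compute walk counts at $b=0$, using the observed average degree in place of $d_n$.
2. Start from an empty list $\mathcal U$ and go through the words in a fixed order of nondecreasing length. Add $u$ to $\mathcal U$ if the matrix $[\widehat S(\bar v\,1\,v';b)]_{v,v'\in\mathcal U\cup\{u\}}$ has determinant larger than $s_n$. Stop after a length at which no word is added, or at length $\lceil\log n\rceil$.
3. Form $\widehat L$ from the words in $\mathcal U$, with $r=|\mathcal U|$.
4. Minimize $|\widehat L(b)|$. The solution is $\widehat\beta=(\mathbf W^T\mathbf W)^{-1}\mathbf W^T\widehat L(0)$.

All estimators in this paper are set to zero when undefined.

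## 3. Asymptotic theory

### 3.1 Main theoretical result

We first define the standard errors. Write $\widehat L(b)=\Phi(\widehat S(b))$, where $\widehat S(b)$ collects the finitely many counts used in step 3. Put $\widehat J=\partial_b\widehat L(\widehat\beta)$, which equals $-\mathbf W$ for discrete $Z$. Let $\widehat g_w$ be the column indexed by $w$ of

$$-(\widehat J^T\widehat J)^{-1}\widehat J^T\,D\Phi(\widehat S(\widehat\beta)).$$

For an observed walk $\omega$ with word $w$, let $\widehat\psi(\omega)$ be $\widehat g_w$ times the contribution of $\omega$ to $\widehat S(w;\widehat\beta)$. Define

$$
\widehat V=\sum_{\omega\sim\omega'}\widehat\psi(\omega)\widehat\psi(\omega')^T, \tag{4}
$$

where the sum is over ordered pairs of these walks that share an edge, including $\omega=\omega'$.

**THEOREM 1. Central limit theorem for $\beta$.** *Let $Z$ be discrete and let Assumptions 1–4 hold, with $\beta$, $\kappa$ and the law of $x_i$ fixed. Then*

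$$\widehat V^{-1/2}(\widehat\beta-\beta)\xrightarrow{d}N(0,I_p).$$

*With probability tending to one, the eigenvalues of $nd_n\widehat V$ lie in a fixed compact subset of $(0,\infty)$.*

*Proof.* See Appendix.

The rate is optimal. With either link, the Fisher information for $\beta$ would be $O(nd_n)$ even if every latent variable were observed.

### 3.2 Arbitrary latent heterogeneity

We now drop Assumption 4 and set $\theta\equiv1$. Degree heterogeneity is still allowed, but it is now part of $\kappa$ and subject to overlap.

Let $\mathcal C_a$ be the ball of radius $1/\log n$ around $z_a$, and let $D_i(c)$ be the number of neighbors of $i$ with covariate in $\mathcal C_c$. Write $(D)_k=D(D-1)\cdots(D-k+1)$. With $k=\lceil\log n/(\log\log n)^2\rceil$, define

$$
N_{ac}=\sum_iI_a(Z_i)\,(D_i(c))_k,\qquad \widetilde\beta=(\mathbf W^T\mathbf W)^{-1}\mathbf W^T\,\Pi[k^{-1}\log N_{ac}].
$$

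**THEOREM 2. Consistency for arbitrary kernels.** *Let $\theta\equiv1$ and let Assumptions 1–3 hold. Then*

$$\widetilde\beta-\beta=O_p\big((\log\log n)^2/\log n\big),$$

*uniformly over all $\beta$, kernels and laws of $(\xi,Z)$ that satisfy these conditions with the same $C_0$.*

*Proof.* See Appendix.

A slow rate is unavoidable, even among blockmodels.

**THEOREM 3. No uniform polynomial rate.** *Take the log link, $\theta\equiv1$, binary $Z$, $W=\mathbf 1\{z=z'\}$ and $C_0^{-1}\le d_n=n^{o(1)}$. For every $\varepsilon>0$ there are $K$, $c>0$ and two sequences of $K$-block models such that:*

1. *both satisfy $1/2\le\kappa\le2$ and $1/4\le\mathbb P(Z=z\mid\xi)\le3/4$ for large $n$;*
2. *their values of $\beta$ differ by at least $cn^{-\varepsilon}$;*
3. *the total variation distance between their laws for $(A,Z_1,\dots,Z_n)$ tends to zero.*

*Proof.* See Appendix.

At bounded degree, the minimax error over all blockmodels with these bounds therefore tends to zero, but more slowly than any power of $n$. In particular, the rate in Theorem 1 cannot hold uniformly over blockmodels for any estimator.

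### 3.3 Continuous covariates

For general $Z$ we use $\widetilde\beta$ as a pilot. For each integer $j\ge0$ at which the balls of radius $2^{-j}$ around the $z_a$ are disjoint, take them as cells and run steps 1–3 at $b=\widetilde\beta$. Keep the first $j\le\log n$ for which the smallest singular value of $\partial_b\widehat L(\widetilde\beta)$ exceeds $s_n$. Let $\widehat\beta$ minimize $|\widehat L(b)|$ over $|b-\widetilde\beta|\le s_n$.

**THEOREM 4. Central limit theorem for general covariates.** *Let $\theta\equiv1$ and let Assumptions 1–4 hold, with $\beta$, $\kappa$ and the law of $x_i$ fixed. Then the conclusions of Theorem 1 hold for this estimator.*

*Proof.* See Appendix.

There is no smoothing bias, since $L(\beta)=0$ exactly for cells of any size. The condition $\theta\equiv1$ is used only for the pilot.

### 3.4 Other link functions

Mele et al. introduce sparsity by rescaling a general link function. At bounded degree their model is

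$$
P_{ij}=\frac dn\,h\big(B_{\tau_i\tau_j}+\beta\mathbf 1\{Z_i=Z_j\}\big). \tag{5}
$$

The labels $\tau_i$ are i.i.d. on finitely many blocks, and $Z_i\in\{0,1\}$. We assume $0<\mathbb P(Z_i=1\mid\tau_i)<1$. Let $d>0$ be known. Let $h$ be a known positive $C^2$ function with $h'>0$ on an open interval, which must contain every $B_{kl}$ and $B_{kl}+\beta$.

**THEOREM 5. Characterization of link functions.** *There is an estimator of $\beta$ that is consistent in every model (5) if and only if $h(t)=c_0+c_1t$ or $h(t)=c_0+c_1e^{\gamma t}$. For any other $h$, no estimator is consistent even over models with at most two blocks and covariates independent of the blocks.*

*Proof.* See Appendix.

The way sparsity enters a logit model therefore matters. If it enters through the intercept, Theorem 1 applies. If it multiplies the logistic function, no estimator is consistent in all blockmodels of bounded degree.

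### 3.5 Practical details about the estimators

Each $\widehat S(w;b)$ is computed by a recursion on directed edges. To extend walks along $j\to l$, sum the weights of all walks arriving at $j$ and subtract those arriving from $l$. With probability tending to one, only a fixed number of words is examined. The estimator of Theorem 1 then takes time linear in the numbers of nodes and edges. For a fixed list of words, the sum (4) takes polynomial time, and linear expected time at bounded degree.

Precision depends on how far the tables $H_{ac}$ are from singular, so weak latent factors may require very large networks. We do not claim that the asymptotic variance is the smallest possible, and we report no numerical experiments.

## 4. Conclusion

Under overlap, observed homophily can be separated from latent homophily without recovering the latent structure. With finite rank, determinants of walk counts give standard inference at any positive average degree. With arbitrary kernels the effect remains estimable, but at bounded degree the uniform rate is slower than every polynomial. Outside the affine and exponential families of link functions, even consistency fails there.

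Two questions remain open. One is the exact minimax rate between the bounds of Theorems 2 and 3. The other is the efficient variance in the setting of Theorem 1.

## References

Allman, E., C. Matias and J. Rhodes (2011). Parameter identifiability in a class of random graph mixture models. *J. Statist. Plann. Inference* 141.

Bickel, P., A. Chen and E. Levina (2011). The method of moments and degree distributions for network models. *Ann. Statist.* 39.

Carlyle, J. and A. Paz (1971). Realizations by stochastic finite automata. *J. Comput. System Sci.* 5.

Chamberlain, G. (2010). Binary response models for panel data: identification and information. *Econometrica* 78.

Chen, M., I. Fernández-Val and M. Weidner (2021). Nonlinear factor models for network and panel data. *J. Econometrics* 220.

Decelle, A., F. Krzakala, C. Moore and L. Zdeborová (2011). Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. *Phys. Rev. E* 84.

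Erdős, P., L. Lovász and J. Spencer (1979). Strong independence of graphcopy functions. In *Graph Theory and Related Topics*.

Graham, B. (2017). An econometric model of network formation with degree heterogeneity. *Econometrica* 85.

Gruber, C. and H. Kunz (1971). General properties of polymer systems. *Comm. Math. Phys.* 22.

Gunderson, L., G. Bravo-Hermsdorff and P. Orbanz (2023). The graph pencil method. *NeurIPS* 36.

Hsu, D., S. Kakade and T. Zhang (2012). A spectral algorithm for learning hidden Markov models. *J. Comput. System Sci.* 78.

Huang, S., J. Sun and Y. Feng (2018). Pairwise covariates-adjusted block model for community detection. arXiv:1807.03469.

Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. *Ann. Probab.* 16.

Jochmans, K. (2017). Two-way models for gravity. *Rev. Econ. Stat.* 99.

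Jochmans, K. (2024). Nonparametric identification and estimation of stochastic block models from many small networks. TSE Working Paper 1514.

Kitamura, Y. and L. Laage (2024). Estimating stochastic block models in the presence of covariates. arXiv:2402.16322.

Ma, S., L. Su and Y. Zhang (2022). Detecting latent communities in network formation models. *J. Mach. Learn. Res.* 23.

Mele, A., L. Hao, J. Cape and C. Priebe (2019). Spectral estimation of large stochastic blockmodels with discrete nodal covariates. arXiv:1908.06438.

Miao, W., Z. Geng and E. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Mossel, E., J. Neeman and A. Sly (2015). Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162.

Nagumo, M. (1930). Über eine Klasse der Mittelwerte. *Japan. J. Math.* 7.

Zeleneev, A. (2026). Identification and estimation of network models with nonparametric unobserved heterogeneity. arXiv:2602.06885; first version 2019.

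## Appendix A. Proofs

We write $d=d_n$ and $\rho=\rho_n$. Constants $C$ may change from line to line but do not depend on $n$.

### A.1 Two preliminary lemmas

For a non-backtracking walk $\omega$ in the complete graph, let $A_\omega$ indicate that all its edges are present. Consider statistics

$$T_j=(nd^{\ell_j})^{-1}\sum_\omega f_j(\omega)A_\omega,$$

where $\omega$ has a fixed length $\ell_j\ge1$ and the weights $f_j$ are bounded and may depend on $\mathbf x$. The first lemma uses the cumulant method of Janson (1988).

**LEMMA A.1.** *Under Assumption 1, the following hold conditionally on $\mathbf x$, uniformly in $\mathbf x$.*

1. *The joint cumulant of $T_1,\dots,T_k$ is $O((nd)^{1-k})$.*
2. *Walks that revisit a node contribute $O(1/n)$ to the mean of $T_1$.*
3. *Let $\widehat\Sigma$ be the part of the double sum $T_1T_2$ coming from pairs of walks that share an edge. Then $nd\,\{\widehat\Sigma-\operatorname{Cov}(T_1,T_2\mid\mathbf x)\}\to0$ in probability.*

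*Proof.* Call a $k$-tuple of walks *linked* if it cannot be split into two nonempty groups with no edge in common. The union of a linked tuple is connected. If it has $v$ nodes and $e$ edges, then $v\le e+1$ and $e\le\sum_j\ell_j-k+1$. There are finitely many patterns of coincidences among the nodes, and each occurs at most $n^v$ times. Since $n^v\rho^e\le nd^e$ and $d\ge C_0^{-1}$,

$$
\frac1{n^kd^{\sum_j\ell_j}}\sum_{\text{linked}}\ \prod_{ij\in\text{union}}P_{ij}\le C(nd)^{1-k}. \tag{A.1}
$$

The cumulant of $A_{\omega_1},\dots,A_{\omega_k}$ vanishes unless the tuple is linked. By the moment–cumulant formula, its absolute value is at most $C\prod_{\text{union}}P_{ij}$. This proves part 1.

A non-backtracking walk that revisits a node contains a cycle. So $v\le e\le\ell_1$ and $n^v\rho^e\le Cd^{\ell_1}$, which proves part 2.

The bias of $\widehat\Sigma$ is a weighted sum of the products $\mathbb E[A_\omega\mid\mathbf x]\,\mathbb E[A_{\omega'}\mid\mathbf x]$ over linked pairs. Each product contains the probability of a shared edge twice, so the bias is $O(\rho/(nd))$ by (A.1). Only linked quadruples contribute to the variance of $\widehat\Sigma$, which is therefore $O((nd)^{-3})$. This proves part 3. ∎

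By part 2, $\mathbb E[\widehat S(w;b)\mid\mathbf x]$ is within $O(n^{-1}+\delta_n)$ of a bounded U-statistic with mean $S(w;b)$. The same is true of its derivative in $b$. Second derivatives in $b$ are $O_p(1)$ uniformly on bounded sets, being dominated by a multiple of the total walk count. Hence, for fixed $b_0$ and uniformly over $b$ in a bounded set,

$$
|\widehat S(w;b)-S(w;b_0)|+|\partial_b\widehat S(w;b)-\partial_bS(w;b_0)|\le O_p(1)\,(n^{-1/2}+|b-b_0|). \tag{A.2}
$$

**LEMMA A.2.** *For $R\times r$ matrices $U_1,\dots,U_m$, let $\Psi(U)=\Pi[\log|\det U_a^TQU_c|]$. Under Assumptions 2 and 4, both $\Psi$ and its first derivative vanish at $U_a=\Gamma_aY$.*

*Proof.* The value is zero by Lemma 1. Perturb the left factor $U_a$ in the direction $\Delta_a$. By (3) and $QU_c=YM_c$, the derivative of the $(a,c)$ log-determinant is

$$\operatorname{tr}(M_c^{-1}G_a^{-1}\Delta_a^TYM_c)=\operatorname{tr}(G_a^{-1}\Delta_a^TY).$$

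This depends only on $a$. By transposition, the contribution of the right factor depends only on $c$. Both are removed by $\Pi$. ∎

### A.2 Proof of THEOREM 1

Replacing $d$ by the observed average degree multiplies each count of length $\ell$ by the $\ell$th power of a common factor, which has a positive probability limit. This changes neither $\widehat L$ nor $\widehat V$. It multiplies each determinant in step 2 by a factor with a positive limit. We may therefore work with $d$.

**STEP 1: the selected words.** By (2), the population matrix in step 2 at $b=\beta$ is the Gram matrix of the vectors $y_v$ in the inner product given by $\Gamma_1$. At $b=0$, its rows and columns are multiplied by positive numbers. Its determinant is thus positive when the vectors are independent and zero otherwise.

Let $\mathcal V_\ell$ be the span of the $y_u$ over words of length at most $\ell$. Run with population values and threshold zero, step 2 produces a basis of $\mathcal V_\ell$ after length $\ell$. If $\mathcal V_{\ell+1}=\mathcal V_\ell$, then $\mathcal V_\ell$ is invariant under every $Q\Gamma_c$, so it equals $\mathcal V$. The population procedure therefore stops by length $r+1$ with a basis of $\mathcal V$.

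It examines finitely many determinants. By (A.2), each is estimated with error $o_p(s_n)$. So the sample procedure returns the same list with probability tending to one, and we treat this list as fixed.

**STEP 2: sampling variation in the latent types is negligible.** Let $S^{(n)}$, $\Gamma_a^{(n)}$ and $Y^{(n)}$ be defined like $S(\beta)$, $\Gamma_a$ and $Y$, using the empirical law of $x_1,\dots,x_n$ and the same words. Formula (2) holds for any law. Hence

$$\Phi(S^{(n)})=r^{-1}\Psi(U^{(n)}),\qquad U_a^{(n)}=\Gamma_a^{(n)}Y^{(n)}=\Gamma_aY+O_p(n^{-1/2}).$$

Lemma A.2 gives $\Phi(S^{(n)})=O_p(1/n)$.

Put $\bar S=\mathbb E[\widehat S(\beta)\mid\mathbf x]$. By Lemma A.1(2), $\bar S=S^{(n)}+O(n^{-1}+\delta_n)$. Assumption 1 now yields $\Phi(\bar S)=o_p((nd)^{-1/2})$.

**STEP 3: linearization.** By Lemma A.1(1), $\widehat S(\beta)-\bar S=O_p((nd)^{-1/2})$. The map $\Phi$ is smooth near $S(\beta)$. Writing $D\Phi$ for its derivative there, we obtain

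$$
\widehat L(\beta)=D\Phi\,(\widehat S(\beta)-\bar S)+o_p((nd)^{-1/2}). \tag{A.3}
$$

Let $J=\partial_bL(\beta)=D\Phi\,\partial_bS(\beta)$. By Lemma 1, $J=-\mathbf W$ and

$$
\widehat\beta-\beta=T_n+o_p((nd)^{-1/2}),\qquad T_n=-(J^TJ)^{-1}J^TD\Phi\,(\widehat S(\beta)-\bar S). \tag{A.4}
$$

**STEP 4: the variance is nondegenerate.** Let $\Omega_n=nd\operatorname{Var}(T_n\mid\mathbf x)$. It is bounded by Lemma A.1(1). For a lower bound, put $\zeta_n=\sum_{i<j}A_{ij}W(Z_i,Z_j)$, whose conditional variance is $O(nd)$.

The conditional covariance of $A_\omega$ and $A_{ij}$ is $(1-P_{ij})\mathbb E[A_\omega\mid\mathbf x]$ if $ij$ lies on $\omega$, and zero otherwise. Summing over walks gives

$$\operatorname{Cov}(\widehat S(\beta),\zeta_n\mid\mathbf x)=-\partial_bS(\beta)+o_p(1).$$

Hence $\operatorname{Cov}(T_n,\zeta_n\mid\mathbf x)=I_p+o_p(1)$. Apply the Cauchy–Schwarz inequality to $v^TT_n$ and $v^T\zeta_n$ for unit vectors $v$. It shows that $\Omega_n\succeq C^{-1}I_p$ with probability tending to one.

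**STEP 5: normality and standard errors.** Condition on values of $\mathbf x$ for which these bounds hold. For a unit vector $v$, the variable $\sqrt{nd}\,v^T\Omega_n^{-1/2}T_n$ has mean zero and variance one. Its cumulant of order $k\ge3$ is $O((nd)^{1-k/2})$, which tends to zero. It is therefore asymptotically standard normal. Dominated convergence removes the conditioning, and the Cramér–Wold device gives the joint limit.

Finally, $\widehat V=\sum_{w,w'}\widehat g_w\widehat g_{w'}^T\widehat\Sigma_{ww'}(\widehat\beta)$, where $\widehat\Sigma_{ww'}(b)$ is the statistic of Lemma A.1(3) for $\widehat S(w;b)$ and $\widehat S(w';b)$. The $\widehat g_w$ converge to the coefficients in (A.4). Replacing $\widehat\beta$ by $\beta$ changes each $\widehat\Sigma_{ww'}$, a sum of nonnegative terms, by a factor $1+o_p(1)$. Lemma A.1(3) gives $nd\widehat V-\Omega_n\to0$ in probability, which completes the proof. ∎

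### A.3 Proof of THEOREM 2

All constants below are uniform over the model class.

**STEP 1: the mean.** Put $\varphi_c(\xi)=\mathbb E[I_c(Z')\kappa(\xi,\xi')]$, where the expectation is over $(\xi',Z')$. The count $N_{ac}$ is a sum over stars with $k$ ordered, distinct leaves. Since $W$ is Lipschitz and $\delta_n=o(1/\log n)$,

$$
\mathbb EN_{ac}=(n)_{k+1}\,\rho^k\exp\{k\beta^TW(z_a,z_c)+O(k/\log n)\}\;\mathbb E[I_a(Z)\varphi_c(\xi)^k].
$$

By overlap, the last expectation is within a factor $C_0$ of $\pi_a\mathbb E[\varphi_c^k]$. This factor does not grow with $k$. Therefore

$$\Pi[k^{-1}\log\mathbb EN_{ac}]=\mathbf W\beta+O(1/k).$$

**STEP 2: concentration.** Let $\pi=\min_a\pi_a\ge(\log n)^{-C}$. Jensen's inequality and overlap give $\mathbb E\varphi_c^k\ge(\pi/C)^k$. Hence $\mathbb EN_{ac}\ge nd^k(\pi/C)^{k+1}$.

Stars with no common node are independent. Two stars that share a node can overlap in at most $(k+2)^{k+1}$ patterns. Each pattern is a connected graph with at most $2k$ edges, so its expected count is at most $n(Cd)^{2k}$. Thus

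$$
\frac{\operatorname{Var}N_{ac}}{(\mathbb EN_{ac})^2}\le\frac1n\Big(\frac{Ck}{\pi^2}\Big)^{k+1}=n^{-1+o(1)}. \tag{A.5}
$$

It follows that $\log N_{ac}-\log\mathbb EN_{ac}=o_p(1)$, and so $\widetilde\beta-\beta=O_p(1/k)$. ∎

### A.4 Proof of THEOREM 3

Code $Z$ as $\pm1$. Put $\eta=n^{-\varepsilon}$ and $\ell_0=\lceil1/\varepsilon\rceil$. We construct two models of the form $P_{ij}=\rho\{1+\eta F(x_i,x_j)\}$ that agree on all small trees.

**STEP 1: tree densities fill an open set.** This step adapts an idea of Erdős, Lovász and Spencer (1979). A *marked tree* is a tree with a possibly empty set of marked nodes. Let $\mathcal T$ be the set of isomorphism classes of marked trees with at most $\ell_0$ edges, excluding the single unmarked node. Define $t\in\mathbb R^{\mathcal T}$ by

$$t_T=\mathbb E\Big[\prod_{v\text{ marked}}Z_v\prod_{uv\in T}F(x_u,x_v)\Big].$$

A *null design* consists of a finitely supported law of $\xi$, a function $\nu(\xi)=\mathbb E[Z\mid\xi]\in[-\frac12,\frac12]$, and a real symmetric kernel $F$ depending only on $(\xi,\xi')$.

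The vectors $t$ of null designs form a convex set. To see this, mix several designs on disjoint type spaces with weights $\alpha_j>0$. Use the kernel $F_j/\alpha_j$ within design $j$ and zero across designs. A tree has one more node than it has edges, so the mixture has vector $\sum_j\alpha_jt^{(j)}$.

This convex set lies in no hyperplane. Indeed, take $\xi$ uniform on $\ell_0+1$ points, so that each $t_T$ is a polynomial without constant term in the values of $\nu$ and $F$. Draw $T$ on distinct points and consider the monomial $\prod_{v\text{ marked}}\nu_v\prod_{uv\in T}F_{uv}$. If it occurs in $t_{T'}$, some map from $T'$ to $T$ is bijective on edges. It is then bijective on nodes and preserves the marks, so $T'=T$. Hence no nontrivial linear combination of the $t_T$ is constant.

**STEP 2: the two models.** Choose null designs whose vectors are the vertices of a full-dimensional simplex. Let $F_*$ be the kernel of their mixture with equal weights. Model 1 has the same law of $(\xi,Z)$ as this mixture, and

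$$1+\eta F^{1}=(1+\eta F_*)(1+c\eta ZZ').$$

It has the form (1), with $\kappa=(1-c\eta)(1+\eta F_*)$ and $\beta=\log\frac{1+c\eta}{1-c\eta}\ge c\eta$.

Since $F^1=F_*+cZZ'(1+\eta F_*)$, the vector of model 1 is within $O(c)$ of the center of the simplex. For a small fixed $c>0$, it is a convex combination of the vertices with weights bounded away from zero. Let model 0, with kernel $F^0$, be the corresponding mixture. It has $\beta=0$ and $\kappa=1+\eta F^0$.

Both models have a fixed number of blocks, and $|F^0|,|F^1|\le M$ for some $M$ independent of $n$. This gives claims 1 and 2.

The two models have the same vector $t$. In particular, $Z$ has the same law in both. Products of the $Z_v$ span all functions of the covariates on a tree. So for every tree with at most $\ell_0$ edges, the conditional expectation of $\prod_{uv}F(x_u,x_v)$ given the covariates is also the same in both.

**STEP 3: expansion of the likelihood.** Put $\chi_{ij}=(A_{ij}-\rho)/(1-\rho)$. Given the covariates, the likelihood ratio of model $s\in\{0,1\}$ to the Erdős–Rényi law with edge probability $\rho$ is

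$$\Xi^s=\mathbb E_\xi\prod_{i<j}\{1+\eta\chi_{ij}F^s(x_i,x_j)\}.$$

Here $\mathbb E_\xi$ integrates the independent types given the covariates, with $A$ held fixed.

For a nonempty connected edge set $\gamma$, with node set $V(\gamma)$, let $w_s(\gamma)=\mathbb E_\xi\prod_{ij\in\gamma}\eta\chi_{ij}F^s(x_i,x_j)$. Extend $w_s$ linearly to $s\in[0,1]$. For a node set $U$, let $\Xi_U^s$ be the sum of $\prod w_s(\gamma)$ over all collections of node-disjoint such sets inside $U$. Expanding the product shows that $\Xi^s=\Xi^s_{[n]}$ for $s=0,1$.

Put $\bar w(\gamma)=\prod_{ij\in\gamma}4M\eta|\chi_{ij}|$, so that $2^{|V(\gamma)|}|w_s(\gamma)|\le\bar w(\gamma)$. Also put

$$q=16M\eta\max_i\sum_j|\chi_{ij}|.$$

The maximum degree is $O_p(d+\log n)$. So under model 0, $q\le n^{-\varepsilon+o(1)}\le1/2$ with probability tending to one. We work on this event.

A connected set of $e$ edges containing node $i$ is the image of a plane tree rooted at $i$ under a map that is bijective on edges. There are at most $4^e$ plane trees with $e$ edges. Hence the sum of $\bar w$ over these edge sets is at most $q^e$, and

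$$\sum_{\gamma:\,i\in V(\gamma)}\bar w(\gamma)\le1. \tag{A.6}$$

We now use the standard recursion for polymer models (Gruber and Kunz, 1971). For $i\in U$,

$$\Xi^s_U=\Xi^s_{U\setminus\{i\}}+\sum_{\gamma:\,i\in V(\gamma)\subseteq U}w_s(\gamma)\,\Xi^s_{U\setminus V(\gamma)}.$$

We claim that $0<\Xi^s_{U\setminus\{i\}}\le2\Xi^s_U$. By induction on $|U|$, we have $0<\Xi^s_{U\setminus V(\gamma)}\le2^{|V(\gamma)|-1}\Xi^s_{U\setminus\{i\}}$. By (A.6), the sum is then at most $\frac12\Xi^s_{U\setminus\{i\}}$ in absolute value, which proves the claim.

Consequently,

$$
\Big|\frac{d}{ds}\log\Xi^s_{[n]}\Big|=\Big|\sum_\gamma(w_1-w_0)(\gamma)\frac{\Xi^s_{[n]\setminus V(\gamma)}}{\Xi^s_{[n]}}\Big|\le2\sum_{\gamma:\,w_1(\gamma)\ne w_0(\gamma)}\bar w(\gamma).
$$

**STEP 4: the remaining terms vanish.** By Step 2, every $\gamma$ in the last sum has more than $\ell_0$ edges or contains a cycle. Sets of the first kind have total weight at most $2nq^{\ell_0+1}\to0$.

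A set of the second kind consists of a cycle and, at each node of the cycle, a possibly empty connected edge set. By (A.6), such sets have total weight at most $\sum_{\text{cycles }\sigma}2^{|\sigma|}\bar w(\sigma)$. Given $\mathbf x$, the $\chi_{ij}$ are independent with $\mathbb E|\chi_{ij}|\le C\rho$. The expectation of this sum is therefore at most $\sum_{\ell\ge3}(C\eta d)^\ell\to0$.

Thus $\Xi^1/\Xi^0\to1$ in probability under model 0, which implies claim 3. ∎

### A.5 Proof of THEOREM 4

**STEP 1: the Jacobian has full rank for small cells.** Fix cells of radius $2^{-j}$. Let $F^b(x)\in\mathbb R^r$ collect the expected weights of the walks that start at a node $x$ and then follow $u^1,\dots,u^r$. Then $F^\beta(x)=\theta Y^TX$ and

$$H_{ac}(b)=\mathbb E\big[I_a(Z)I_c(Z')\,F^b(x)\,\Lambda(x,x')e^{-b^TW(Z,Z')}\,F^b(x')^T\big].$$

First differentiate through the two factors $F^b$, holding the middle factor at $b=\beta$. This is the derivative of $U_a(b)^TQU_c(b)$, where $U_a(b)=\mathbb E[I_a\theta XF^b(x)^T]$ and $U_a(\beta)=\Gamma_aY$. By Lemma A.2, it contributes nothing to $J=\partial_bL(\beta)$.

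Differentiating the middle factor in $b_k$ gives

$$\dot H_{ac}=-\mathbb E\big[I_a(Z)I_c(Z')W_k(Z,Z')\,\theta^2\theta'^2\,Y^TXX^TQX'X'^TY\big].$$

The $k$th column of $J$ is therefore $\Pi[r^{-1}\operatorname{tr}(H_{ac}^{-1}\dot H_{ac})]$. This trace is invariant under a change of basis of $\mathcal V$, so we may evaluate it with $Y$ orthonormal.

Then (3) and $\Gamma_a\succeq\pi_aI_R/C$ give $\|H_{ac}^{-1}\|\le C/(\pi_a\pi_c)$. Since $W$ is Lipschitz,

$$\dot H_{ac}=-W_k(z_a,z_c)H_{ac}+O(2^{-j}\pi_a\pi_c).$$

The constants do not depend on $j$. Hence $J=-\mathbf W+O(2^{-j})$, which has rank $p$ for large $j$.

**STEP 2: selection.** Let $j_0$ be the first admissible level at which $J$ has rank $p$. By Theorem 2, $|\widetilde\beta-\beta|=o_p(s_n)$. By (A.2), all determinants and Jacobians examined at levels up to $j_0$ are estimated with error $o_p(s_n)$. As in Step 1 of A.2, the procedure selects $j_0$ and a fixed basis of $\mathcal V$ with probability tending to one.

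**STEP 3: linearization.** The derivation of (A.3) did not use discreteness, so $\widehat L(\beta)=O_p((nd)^{-1/2})$. With probability tending to one, the ball $|b-\widetilde\beta|\le s_n$ contains $\beta$. Uniformly on this ball, $\partial_b\widehat L=J+o_p(1)$.

Since $|\widehat L(\widehat\beta)|\le|\widehat L(\beta)|$ and $J$ has full rank, $\widehat\beta-\beta=O_p((nd)^{-1/2})$. In particular, $\widehat\beta$ is interior to the ball with probability tending to one. The first-order condition $\widehat J^T\widehat L(\widehat\beta)=0$ then gives (A.4). Steps 4 and 5 of A.2 apply without change. ∎

### A.6 Proof of THEOREM 5

The listed functions are exactly those for which $h''/h'$ is constant. They also generate the translation-invariant quasi-arithmetic means (Nagumo, 1930), and this is the property behind the proof.

**Sufficiency.** For $a\in\{0,1\}$ and a block $\tau$, put

$$\lambda_a(\tau)=\mathbb E\big[h(B_{\tau\tau'}+\beta a)\mid Z'=1\big].$$

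Use the star counts of Section 3.2 with cells $\{0\}$ and $\{1\}$. Then

$$\mathbb EN_{a1}=(n)_{k+1}(d\pi_1/n)^k\,\mathbb E[I_a\lambda_a(\tau)^k].$$

The proof of (A.5) applies, because all link probabilities lie between constant multiples of $1/n$. Every block has positive probability given either covariate value. Hence, with $\widehat\pi_1$ the sample frequency of $Z=1$,

$$\widehat\lambda_a:=\frac{(N_{a1}/n)^{1/k}}{d\widehat\pi_1}\xrightarrow{p}\max_\tau\lambda_a(\tau).$$

For the listed functions, $h(t+\beta)$ is an increasing affine function of $h(t)$. Write $\max_\tau\lambda_0(\tau)=h(t_*)$, where $t_*$ lies between the smallest and largest entries of $B$. Then $\max_\tau\lambda_1(\tau)=h(t_*+\beta)$. So $h^{-1}(\widehat\lambda_1)-h^{-1}(\widehat\lambda_0)$ is consistent for $\beta$.

**Necessity.** Choose $t_0$ and $t_1$ at which $h''/h'$ takes different values. For small $\eta>0$, define

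$$t_a^\eta=h^{-1}\Big(\frac{h(t_a+\eta)+h(t_a-\eta)}2\Big)=t_a+\frac{h''(t_a)}{2h'(t_a)}\eta^2+o(\eta^2).$$

In both of the following models, let $Z$ be a fair coin independent of the blocks. Model 1 has two equally likely blocks $\tau=\pm1$, with $B_{\tau\tau'}=t_0+\eta\tau\tau'$ and $\beta=t_1-t_0$. Model 0 has one block, with $B=t_0^\eta$ and $\beta=t_1^\eta-t_0^\eta$. For small fixed $\eta$, the two values of $\beta$ differ.

Given the covariates, let $p_{ij}$ be the link probabilities of model 0. Those of model 1 are $p_{ij}+\tau_i\tau_j\Delta_{ij}$, with $|\Delta_{ij}|\le Cd\eta/n$. Put $J_{ij}=\Delta_{ij}^2/\{p_{ij}(1-p_{ij})\}$. For small fixed $\eta$ and large $n$, we have $0\le J_{ij}\le1/(2n)$.

We use the second moment method, as in Mossel, Neeman and Sly (2015). With independent uniform signs $\sigma_i$, the second moment of the likelihood ratio under model 0, given the covariates, is

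$$
\mathbb E\prod_{i<j}(1+J_{ij}\sigma_i\sigma_j)\le\mathbb E\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big)\le\mathbb E\exp\Big(\frac{(\sum_i\sigma_i)^2}{4n}\Big)\le\sqrt2.
$$

The second inequality holds because the middle expression is a power series in the $J_{ij}$ with nonnegative coefficients. The third holds because the even moments of $n^{-1/2}\sum_i\sigma_i$ are at most those of a standard normal.

By the Cauchy–Schwarz inequality, any event whose probability vanishes under model 0 also has vanishing probability under model 1. An estimator that is consistent under model 0 therefore has the same limit under model 1, where it is inconsistent. ∎
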